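\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dg}{d^{\dagger}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}

\begin{document}

\begin{center}
{\large\bf Kaluza-Klein Supergravity with Torsion:\\[3pt]
Spectrum and Stability of the Englert Vacua}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We obtain the complete bosonic mass spectrum of the Englert solution AdS$_4\times X_7$ of $D=11$ supergravity, for every compact $X_7$ of weak $G_2$ holonomy. The vacuum is classically stable if and only if $*d$, acting on coclosed three-forms in the ${\bf 27}$ of $G_2$, has no eigenvalue $q$ with $|q-3m|<\sqrt{3/2}\,m$. On normal coset spaces we find all multiplicities from a character formula, and we give the full spectrum on the Berger space $SO(5)/SO(3)$. The right-squashed $S^7$ with torsion turns out to be unstable. The Englert vacua on the Berger space and on infinitely many quotients of the squashed $S^7$ are stable at all Kaluza-Klein levels.
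\end{abstract}

\tableofcontents

\section{Why torsion?}

An Einstein seven-manifold with $R_{mn}=6m^2g_{mn}$ and a Killing spinor gives rise to three AdS$_4$ vacua. Two are of Freund-Rubin type: the supersymmetric vacuum and its skew-whiffed partner. The third is the Englert solution \cite{Englert}, in which the spinor bilinear also serves as an internal three-form potential, or torsion. On the squashed sphere this is the right-squashed $S^7$ with torsion of \cite{DNP83}.

The first two vacua are well understood, as Duff, Nilsson and Pope describe in their recent review \cite{DNP25}. Their mass operators are known for any $X_7$ \cite{DNP86}, and stability reduces to the single inequality $\Delta_L\geq3m^2$ \cite{DNP84}. On the squashed $S^7$ the operators have now been diagonalised completely \cite{KN,DMS}. The review asks whether the $G_2$ methods responsible for this progress can be used on other compactifications.

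Much less is known about the third vacuum. It is unstable on the round $S^7$ \cite{dWN,BS}, and Page and Pope showed that the same is true whenever $X_7$ has two or more Killing spinors \cite{PP}. Their argument says nothing when there is only one, which is the generic case and includes the squashed sphere (see section 6.2 of \cite{GMT}). Masses have been computed within consistent truncations \cite{CK} and, by exceptional field theory, for Kaluza-Klein vectors on the round sphere \cite{Varela}. For the related Pope-Warner solutions, Pilch and Yoo found a window of eigenvalues that is sufficient for instability \cite{PY}.

Here we solve the bosonic fluctuation problem with torsion on an arbitrary $X_7$. The masses are collected in Table \ref{masses}. They lead to a necessary and sufficient stability criterion, eq.\ (\ref{crit}). To apply it one must know which eigenvalues occur in which isometry representations. In \cite{KN} this required explicit mode functions. We replace that construction by the character formula (\ref{asym}), which holds for the squashed $S^7$, the squashed $N(1,1)$ and the Berger space alike. It shows that the first two are unstable with torsion and that the third is stable. To our knowledge the Berger space, and the quotients of the squashed sphere given in section \ref{sq}, are the first Englert vacua shown to be classically stable in eleven dimensions.

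\section{Weak $G_2$ holonomy and mode expansions}

\subsection{The background}

Set $m=1$ and let $X_7$ be compact and connected. The Killing spinor defines a three-form $\varphi$, with dual $\psi=*\varphi$, such that
\begin{equation}
\nabla_a\varphi_{bcd}=\psi_{abcd},\qquad d\varphi=4\psi,\qquad R_{ab}=6g_{ab}.
\end{equation}
We use the conventions of \cite{Bryant}, in which $\varphi=e^{123}+e^{145}+e^{167}+e^{246}-e^{257}-e^{347}-e^{356}$ and
\begin{gather}
\varphi_{abe}\varphi_{cde}=\delta_{ac}\delta_{bd}-\delta_{ad}\delta_{bc}+\psi_{abcd},\qquad
\varphi_{acd}\psi_{becd}=4\varphi_{abe},\nonumber\\
\psi_{abef}\psi_{cdef}=4(\delta_{ac}\delta_{bd}-\delta_{ad}\delta_{bc})+2\psi_{abcd}.\label{contr}
\end{gather}
The inner product of $p$-forms includes a factor $1/p!$. We write $i_V$ for contraction, $\dg$ for the codifferential and $\Delta$ for the Hodge Laplacian. Also, $Q=*d$ on three-forms and $(\curl V)_a=\varphi_{abc}\nabla_bV_c$.

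A two-index tensor $Y$ acts on forms as a derivation, $(Y\cdot\varphi)_{abc}=Y_{ad}\varphi_{dbc}+\text{cyclic}$. This identifies symmetric tensors with $\Lambda^3_1\oplus\Lambda^3_{27}$. For symmetric $Y$ one has $*(Y\cdot\psi)=(\tr Y)\varphi-Y\cdot\varphi$.

The eleven-dimensional equations are
\begin{equation}
R_{MN}=\tfrac12\langle i_MF,i_NF\rangle-\tfrac16g_{MN}|F|^2,\qquad d*F=\tfrac12F\wedge F,
\end{equation}
where $F=dA$, the orientation is $\vol_4\wedge\vol_7$, and $*_4\vol_4=-1$. The Englert solution is the product AdS$_4\times X_7$ with
\begin{equation}
F=4\vol_4+2\psi,\qquad R_{\mu\nu}=-10g_{\mu\nu},\qquad L^2=\tfrac{3}{10},
\end{equation}
where $L$ is the AdS radius.

\subsection{Four types of modes}

Let $\sigma$ be a function and $V$ a one-form, and put $S_V=\nabla_{(a}V_{b)}$. Then
\begin{align}
Q(\sigma\varphi)&=4\sigma\varphi-i_{d\sigma}\psi,\nonumber\\
d(i_V\varphi)&=S_V\cdot\varphi+\tfrac12i_{\curl V}\psi-3i_V\psi,\label{id1}\\
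Q(i_V\psi)&=(\nabla\cdot V)\varphi-S_V\cdot\varphi+\tfrac12i_{\curl V}\psi+i_V\psi.\nonumber
\end{align}
The last two are Cartan's formula for $\mathcal L_V\varphi$ and $\mathcal L_V\psi$, combined with $\mathcal L_V=\nabla_V+(\nabla V)\cdot{}$ and $dV\cdot\varphi=i_{\curl V}\psi$. From (\ref{contr}) we also find
\begin{gather}
\dg(\sigma\varphi)=-i_{d\sigma}\varphi,\qquad \dg(i_V\varphi)=\curl V,\qquad
\dg(i_V\psi)=i_{\curl V-4V}\varphi-dV,\nonumber\\
\curl^2V=\dg dV+4\curl V.\label{id2}
\end{gather}
Identities of this kind are standard \cite{AS,LS}. The actions of $Q$ and $\dg$ on $S_V\cdot\varphi$ follow from them, since $Qd=0$ and $\dg Q=0$.

We shall expand everything in four types of modes, named after $G_2$ representations:
\begin{center}
\begin{tabular}{lll}
type 1 & functions $\sigma$, & $\Delta\sigma=\mu\sigma$,\\
type 7 & coclosed one-forms $V$, & $\curl V=\lambda V$,\\
type 14 & coclosed two-forms $\beta$ in $\Lambda^2_{14}$, & $\Delta\beta=\nu\beta$,\\
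type 27 & coclosed three-forms $\gamma$ in $\Lambda^3_{27}$, & $Q\gamma=q\gamma$.
\end{tabular}
\end{center}
On type 7 we have $\Delta=\lambda(\lambda-4)$. On coclosed one-forms $\Delta\geq12$, with equality exactly for Killing vectors. Hence
\begin{equation}
\lambda\leq-2\qquad\text{or}\qquad\lambda\geq6,\label{lam}
\end{equation}
and the endpoints correspond to Killing vectors. By (\ref{id1}), those with $\lambda=-2$ preserve $\varphi$. Similarly, $\mu=0$ or $\mu\geq7$, and $\mu=7$ occurs only on the round sphere.

To see that the list is complete, consider the span of the two-forms $i_V\varphi$, $dV$ and the three-forms $\sigma\varphi$, $i_V\psi$, $S_V\cdot\varphi$. Here $V$ is either a type 7 mode or the gradient of a type 1 mode. By (\ref{id1}) and (\ref{id2}), $d$, $\dg$ and $Q$ preserve this span. Taking adjoints, they also preserve its orthogonal complement.

A two-form in the complement is coclosed and lies in $\Lambda^2_{14}$. A three-form in the complement is $Y\cdot\varphi$ with $Y$ transverse and tracefree. Its Hodge decomposition is therefore a sum of terms $d\beta$ and $\gamma$, of types 14 and 27. For such $Y$, Proposition 6.1 of \cite{AS} gives
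\begin{equation}
(\Delta_LY)\cdot\varphi=(\Delta+2Q+4)(Y\cdot\varphi).\label{Lich}
\end{equation}
Thus $\Delta_L=\nu+4$ on $d\beta$ and $\Delta_L=q^2+2q+4$ on $\gamma$. On the other symmetric tensors, $\Delta_LS_V=S_{\Delta V}$ and $\Delta_L(\sigma g)=(\Delta\sigma)g$.

\section{The bosonic mass spectrum}

We separate the fluctuations into AdS$_4$ scalars, transverse vectors and transverse tracefree tensors. Masses are defined by
\begin{equation}
\Box\Phi=M^2\Phi,\qquad \nabla^\mu\cF_{\mu\nu}=M^2\cA_\nu,\qquad (\Box+2L^{-2})h_{\mu\nu}=M^2h_{\mu\nu},
\end{equation}
with $\cF=d\cA$. Unlike \cite{DNP86}, we include no conformal coupling in the scalar equation. For a metric fluctuation $h_{MN}$ we need
\begin{align}
\delta R_{MN}&=\tfrac12\Delta_Lh_{MN}+\nabla_{(M}\nabla^Ph_{N)P}-\tfrac12\nabla_M\nabla_Nh^P{}_P,\nonumber\\
\delta(*F)&=*\big(\delta F+\tfrac12h^P{}_P\,F-h\cdot F\big).
\end{align}

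\subsection{Scalars}

A fluctuation built from $\Phi$ may contain $\nabla_\mu\nabla_\nu\Phi$ in $h_{\mu\nu}$, $\nabla_\mu\Phi$ in $h_{\mu m}$, and $\nabla_\mu\Phi$ in $\delta A_{\mu mn}$. These are removed by an external diffeomorphism, an internal diffeomorphism and a gauge transformation, respectively. What remains is
\begin{equation}
h_{\mu\nu}=2w\Phi g_{\mu\nu},\qquad h_{mn}=\Phi Y_{mn},\qquad \delta A=\Phi\,a+U*_4d\Phi,
\end{equation}
where $w$ and $U$ are functions on $X_7$ and $a$ is a three-form. Put $t=\tr Y$. The tracefree part of the $(\mu\nu)$ Einstein equation gives $w=-t/4$. Then
\begin{align}
\delta F&=M^2\Phi U\vol_4-*_4d\Phi\wedge dU+d\Phi\wedge a+\Phi\,da,\nonumber\\
\delta(*F)&=-(M^2U+6t)\Phi\vol_7+d\Phi\wedge*dU-*_4d\Phi\wedge*a\\
&\quad+\Phi\vol_4\wedge(Qa+2Y\cdot\varphi-3t\varphi).\nonumber
\end{align}
With $b=a+2U\varphi$, the components of $d\,\delta(*F)=\delta F\wedge F$ having one, three and four external legs are
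\begin{align}
M^2U&=\Delta U-6t-2\langle a,\varphi\rangle,\label{s1}\\
\dg b&=0,\label{s2}\\
M^2b&=Q\,(Qa-4a+2Y\cdot\varphi-3t\varphi).\label{s3}
\end{align}

Let $Z\cdot\varphi$ be the part of $Qa$ in $\Lambda^3_1\oplus\Lambda^3_{27}$, and put $z=\tr Z$. Using (\ref{contr}) and suppressing the factor $\Phi$,
\begin{align}
\delta\langle i_mF,i_nF\rangle&=8(zg-Z)_{mn}-8(tg-Y)_{mn},\nonumber\\
\delta|F|^2&=12z-16t-8(M^2U+4t).
\end{align}
The $(\mu m)$, $(mn)$ and remaining $(\mu\nu)$ Einstein equations are therefore
\begin{align}
j_m\equiv\nabla^nY_{mn}+\tfrac12\partial_mt&=-4\partial_mU+2\langle a,i_m\psi\rangle,\label{s4}\\
(M^2-\Delta_L)Y_{mn}&=2\nabla_{(m}j_{n)}+8Z_{mn}-4Y_{mn}-\big(4z+8t+\tfrac83M^2U\big)g_{mn},\label{s5}\\
(M^2-\Delta)t&=-12t-8z-\tfrac{32}{3}M^2U.\label{s6}
\end{align}
These equations do not mix the four types, so we solve them one type at a time.

\medskip\noindent{\bf Type 27.} Take $a=\alpha\gamma$, $Y\cdot\varphi=y\gamma$ and $U=0$. Only (\ref{s3}) and (\ref{s5}) are non-trivial. By (\ref{Lich}) they become
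\begin{equation}
M^2\alpha=q(q-4)\alpha+2qy,\qquad M^2y=8q\alpha+q(q+2)y.
\end{equation}
The solutions are $y=4\alpha$ with $M^2=q(q+4)$, and $y=-\alpha$ with $M^2=q(q-6)$.

\medskip\noindent{\bf Type 14.} Both $a$ and $Y\cdot\varphi$ are multiples of $d\beta$, so we need $\nu>0$. Equation (\ref{s2}) forces $a=0$, and (\ref{s5}) gives $M^2=\Delta_L-4=\nu$.

\medskip\noindent{\bf Type 7.} The only coclosed three-form available is $Q(i_V\psi)$. By (\ref{id1}) it has $Q=\lambda-2$, and it vanishes when $\lambda=-2$. Take $a=\alpha Q(i_V\psi)$ and $Y=yS_V$. Since $2\nabla^n(S_V)_{mn}=-(\lambda-6)(\lambda+2)V_m$, equation (\ref{s4}) becomes
\begin{equation}
(\lambda+2)\big[(\lambda-6)y+8\alpha\big]=0.
\end{equation}
For a Killing vector no mode survives. Otherwise (\ref{s3}) and (\ref{s5}) read
\begin{equation}
M^2\alpha=(\lambda-2)(\lambda-6)\alpha-(\lambda-6)y,\qquad M^2y=(\lambda^2-4\lambda-4)y+32\alpha.
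\end{equation}
On the constraint, both give $M^2=(\lambda-4)^2+4$.

\medskip\noindent{\bf Type 1.} The coclosed three-forms are $\omega_0=Q(\sigma\varphi)$ and $\omega_1=Q(i_{d\sigma}\psi)$. From (\ref{id1}),
\begin{gather}
Q\omega_0=4\omega_0-\omega_1,\qquad Q\omega_1=-\mu\omega_0-2\omega_1,\qquad Q(\nabla\nabla\sigma\cdot\varphi)=3\omega_1,\nonumber\\
\langle\omega_0,\varphi\rangle=28\sigma,\qquad\langle\omega_1,\varphi\rangle=-4\mu\sigma,\qquad
\langle\omega_1,i_m\psi\rangle=-\langle\omega_0,i_m\psi\rangle=4\partial_m\sigma.\label{om}
\end{gather}
Put $U=u\sigma$, $b=b_0\omega_0+b_1\omega_1$ and $Y=y_0\sigma g+y\nabla\nabla\sigma$. From now on $t$ denotes the coefficient $7y_0-\mu y$, and $N=M^2-\mu$.

Suppose first that $\mu>7$. Equations (\ref{s1}), (\ref{s3}), the $\nabla\nabla\sigma$ part of (\ref{s5}), and (\ref{s6}) become
\begin{align}
Nu&=28u-56b_0+8\mu b_1-6t,\nonumber\\
Nb_0&=2\mu b_1+\tfrac67\mu y-\tfrac{15}{7}t,\nonumber\\
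Nb_1&=2u+2b_0+12b_1+6y,\label{five}\\
Ny&=-8u-8b_0+32b_1-4y,\nonumber\\
Nt&=52t-\tfrac{32}{3}(\mu+14)u+\tfrac{32}{3}(28-\mu)b_0-32\mu b_1.\nonumber
\end{align}
The rest of (\ref{s5}) is
\begin{equation}
Ny_0=8t-4y_0-\tfrac83(\mu+8)u-\tfrac83(\mu-16)b_0,
\end{equation}
which follows from the last two lines of (\ref{five}). The constraint (\ref{s4}) is
\begin{equation}
\mathcal E\equiv\tfrac{9}{14}t+\tfrac67(7-\mu)y+4u+8b_0-8b_1=0.
\end{equation}
The system (\ref{five}) implies $N\mathcal E=-12\mathcal E$. The constraint is therefore preserved, and four modes remain.

When $\mathcal E=0$, each of the combinations $4b_1+y$ and $u-4b_0+4b_1$ satisfies a decoupled equation with $N=20$. When both combinations vanish, we are left with
\begin{equation}
Nb_0=80b_0+10(\mu-16)b_1,\qquad Nb_1=10b_0-20b_1,
\end{equation}
so that $N^2-60N-100\mu=0$. The four masses are thus
\begin{equation}
M^2=\mu+20\quad\text{(twice)},\qquad M^2=\big(\sqrt{\mu+9}\pm5\big)^2-4.
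\end{equation}

Two special cases remain. For $\mu=0$ the variables $b_1$ and $y$ and the constraint are absent. Writing $a=a_0\varphi$, we get $M^2a_0=28a_0+\frac{24}{7}t$ and $M^2t=\frac{224}{3}a_0+52t$. Hence $M^2=20$ or $60$.

For $\mu=7$ we have $\nabla\nabla\sigma=-\sigma g$ and $\omega_1=-\omega_0$. Only $u$, $t$ and $b_0-b_1$ appear, and (\ref{five}) with $\mathcal E=0$ gives $M^2=27$ or $77$. In both special cases one copy of $\mu+20$ and the upper sign survive.

\subsection{Vectors and gravitons}

For a transverse vector with $M^2\neq0$, the structures $\nabla_{(\mu}\cA_{\nu)}$ in the metric, and $\cF$ and $*_4\cA$ in the potential, can be gauged away. This leaves
\begin{equation}
h_{\mu m}=\cA_\mu K_m,\qquad \delta A=\cA\wedge B+*_4\cF\wedge W,
\end{equation}
with $K$ and $W$ one-forms and $B$ a two-form on $X_7$. Using $d*_4\cF=-M^2*_4\cA$, we find
\begin{align}
\delta F&=\cF\wedge B-\cA\wedge dB-M^2*_4\cA\wedge W+*_4\cF\wedge dW,\\
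\delta(*F)&=*_4\cF\wedge*B-\cF\wedge*dW+*_4\cA\wedge*(dB+2i_K\psi)-\cA\wedge*(4K-M^2W).\nonumber
\end{align}
The $*_4\cF$, $*_4\cA$ and $\cF$ components of the four-form equation are
\begin{align}
\dg(B-2i_W\varphi)&=0,\label{v1}\\
M^2(B-2i_W\varphi)&=\dg(dB+2i_K\psi),\label{v2}\\
M^2W_m&=(\dg dW+4K)_m+2\langle B,i_m\varphi\rangle.\label{v3}
\end{align}
The $\cA$ component is the divergence of (\ref{v3}). The $(\mu\nu)$ and $(\mu m)$ Einstein equations are
\begin{equation}
\nabla\cdot K=0,\qquad M^2K_m=(\Delta+4)K_m+4M^2W_m+2\langle dB,i_m\psi\rangle.\label{v4}
\end{equation}

Type 27 contributes no vectors. For type 14 we take $B=\beta$ and $K=W=0$, which gives $M^2=\nu$.

For type 1 with $\mu>0$ we have $K=0$, $W=w\,d\sigma$ and $B=b\,i_{d\sigma}\varphi$. The identities give $\dg d(i_{d\sigma}\varphi)=(\mu+8)i_{d\sigma}\varphi$. Equations (\ref{v3}) and (\ref{v4}) both say that $M^2w=6b$, and then (\ref{v2}) gives $M^2=\mu+20$.

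For type 7 the coclosed two-form is $E=-\dg(i_V\psi)=dV-(\lambda-4)i_V\varphi$. It satisfies
\begin{equation}
\dg d(i_V\varphi)=-(\lambda-2)E,\qquad \|E\|^2=2(\lambda-4)(\lambda-6)\|V\|^2.\label{E}
\end{equation}
Take $K=\kappa V$, $W=wV$ and $B=2w\,i_V\varphi+bE$, which solves (\ref{v1}). With $N=M^2-\lambda(\lambda-4)$, the other equations become
\begin{align}
Nw&=12w+4\kappa-4(\lambda-6)b,\nonumber\\
Nb&=-2(\lambda-2)w-2\kappa-2(\lambda-4)b,\\
N\kappa&=4\lambda(\lambda-2)w+20\kappa-4\lambda(\lambda-6)b.\nonumber
\end{align}
The combinations $\kappa-\lambda w$ and $w+2b$ each decouple with $N=20-4\lambda$. When both vanish, $N=6\lambda$. Hence
\begin{equation}
M^2=(\lambda-4)^2+4\quad\text{(twice)},\qquad M^2=\lambda(\lambda+2).
\end{equation}
For $\lambda=6$ the form $E$ vanishes, and one copy of the first value is absent.

These vector masses vanish for $\lambda=-2$ and for $\nu=0$. The corresponding fields are the gauge bosons of the unbroken symmetries, namely the isometries that preserve $\varphi$ and the gauge transformations associated with harmonic two-forms.

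Finally, a transverse tracefree fluctuation $h_{\mu\nu}(x)\sigma(y)$ does not enter $\delta(*F)$. The Einstein equation gives $M^2=\mu$.

\begin{table}[ht]
\centering
\begin{tabular}{cccc}
\toprule
type & spin 2 & spin 1 & spin 0\\
\midrule
1 & $\mu$ & $\mu+20$ & $\mu+20$ (twice),\quad $(\sqrt{\mu+9}\pm5)^2-4$\\
7 & & $\lambda(\lambda+2)$,\quad $(\lambda-4)^2+4$ (twice) & $(\lambda-4)^2+4$\\
14 & & $\nu$ & $\nu$\\
27 & & & $q(q+4)$,\quad $q(q-6)$\\
\bottomrule
\end{tabular}
\caption{The values of $M^2$ in the Englert vacuum, with $m=1$ and $L^2=3/10$. The omissions at $\mu=0,7$, at $\lambda=-2,6$ and at $\nu=0$ are described in the text.}
\label{masses}
\end{table}

The result is Table \ref{masses}, and it can be checked in several ways. The four types carry $1$, $6$, $8$ and $12$ local degrees of freedom, so the table contains $12+6\cdot10+8\cdot4+12\cdot2=128$ states. The constant mode gives the known singlet masses $L^2M^2=6$ and $18$ \cite{CK}.

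On the round sphere, $\mu=16$ and $q=4$ give the scalars with $L^2M^2=-6/5$ and $-12/5$ of the $SO(7)^-$ vacuum of gauged supergravity \cite{dWN}. The modes $\mu=7$, $\lambda=7$ and $\lambda=-3$ give vectors with $L^2M^2=81/10$, $39/10$ and $9/10$. These are the values at the first Kaluza-Klein level in Table 14 of \cite{Varela}.

\section{Vacuum stability with torsion}

Classical stability requires real $M^2$, with $M^2\geq0$ for spins 1 and 2. Scalars must satisfy the Breitenlohner-Freedman bound \cite{BF},
\begin{equation}
M^2\geq-\frac{9}{4L^2}=-\frac{15}{2}.
\end{equation}
All entries of Table \ref{masses} are real. The spin 1 and spin 2 entries are non-negative, by (\ref{lam}). Every scalar entry except $q(q-6)$ is at least $-4$. The remaining tower, $M^2=(q-3)^2-9$, therefore decides the question.

Restoring $m$, we conclude that {\it the Englert vacuum on $X_7$ is classically stable at the linearised level if and only if every eigenvalue $q$ of $*d$ on coclosed three-forms in $\Lambda^3_{27}$ satisfies}
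\begin{equation}
|q-3m|\geq\sqrt{\tfrac32}\;m.\label{crit}
\end{equation}
The sign of $q$ is fixed by $*d\varphi=4m\varphi$. The forbidden window is approximately $1.775<q/m<4.225$.

The skew-whiffed Freund-Rubin vacuum has pseudoscalars with the same masses $q(q-6)$, but there the bound is $M^2\geq-9$ and can never be violated. Torsion reduces the AdS curvature without changing these masses, and this opens the window.

The theorem of Page and Pope \cite{PP} is a special case. A second Killing spinor, orthogonal to the first, has a bilinear three-form in $\Lambda^3_1\oplus\Lambda^3_{27}$ with $Q=4$ and constant $\Lambda^3_1$ part. Its $\Lambda^3_{27}$ part is a mode with $q=4$, which lies in the window.

\section{The complete spectrum on normal coset spaces}

We now consider three cosets $G/H$ with a single Killing spinor:
\begin{equation}
\frac{Sp_2\times Sp_1}{Sp_1\times Sp_1},\qquad \frac{SU(3)\times SU(2)}{U(2)},\qquad \frac{SO(5)}{SO(3)}.
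\end{equation}
They are the squashed $S^7$, the squashed $N(1,1)$ and the Berger space, in which $SO(3)$ is embedded by its spin 2 representation. In each case $G$ is locally the full isometry group and the metric is normal homogeneous. Moreover, the $H$-covariant derivative is the canonical $G_2$ connection \cite{AS}. Writing $\mathfrak g=\mathfrak h\oplus\mathfrak m$, this means that
\begin{equation}
\check D_aV_b=\nabla_aV_b-\tfrac13\varphi_{abc}V_c,\qquad [e_a,e_b]_{\mathfrak m}=-\tfrac23\varphi_{abc}e_c.\label{can}
\end{equation}

\subsection{Multiplicities from characters}

Let $C$ be the Casimir of $G$, normalised as in \cite{KN} so that $C=6$ on Killing vectors. The universal Laplacian, eq.\ (2.29) of \cite{KN}, expresses $\Delta-\frac{20}{9}C$ on any normal coset in terms of $\check D$ and the structure constants in (\ref{can}). It is therefore the same operator on all three spaces. On modes of types 1, 7, 14 and 27 it equals $0$, $\frac23\curl$, $0$ and $-\frac23Q$, respectively \cite{KN,AS}. The possible eigenvalues in an irreducible representation $R$ of $G$ are thus
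\begin{equation}
\mu=\nu=\tfrac{20}{9}C,\qquad \lambda_\pm=\tfrac13(7\pm\xi),\qquad q_\pm=\tfrac13(-1\pm\zeta),\label{eig}
\end{equation}
where $\xi=\sqrt{20C+49}$ and $\zeta=\sqrt{20C+1}$. Only $q_+$ can violate (\ref{crit}), and it does so precisely when
\begin{equation}
\big|C-\tfrac{45}{8}\big|<\tfrac32\sqrt6,\qquad\text{that is,}\qquad 1.95\ldots<C<9.29\ldots\label{Cwin}
\end{equation}

What (\ref{eig}) does not say is how often each branch occurs. Take $R$ non-trivial, and let $N_1$, $N_7^\pm$, $N_{14}$ and $N_{27}^\pm$ be the multiplicities of $R$ among the modes. Let $\chi_R$ be the character of $R$, and let $\langle\ \rangle_H$ denote the Haar average over $H$. For the $G_2$ representation of dimension $p$, the branching number $n_p=\langle\chi_p\chi_R\rangle_H$ counts the copies of $R$ in the associated bundle. Put $k=1$ if $R$ is a simple summand of $\mathfrak g$, and $k=0$ otherwise.

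The value $\lambda=6$ would need $C=18/5$, which is not a Casimir eigenvalue of these groups. Counting the tensors in section 2.2 then gives
\begin{gather}
N_1=n_1,\qquad N_7^++N_7^-=n_7-n_1,\qquad N_{14}=n_{14}-n_7+n_1,\nonumber\\
N_{27}^++N_{27}^-=n_{27}-n_{14}-n_1+k.\label{sums}
\end{gather}
The term $k$ appears because $S_V=0$ for a Killing vector.

We obtain the differences by computing the traces of $\curl$ and $Q$ in two ways. The use of characters to find spectral asymmetry is in the spirit of Goette's work on equivariant $\eta$-invariants \cite{Goette}, but the argument below is independent of it.

Replacing $\nabla$ by $\check D$ splits each operator into a derivative term and an algebraic term. By (\ref{can}), the algebraic term of $\curl$ is $2$. That of $Q$ takes the values $4$, $2$ and $-\frac23$ on $\Lambda^3_1$, $\Lambda^3_7$ and $\Lambda^3_{27}$. The first two values follow from (\ref{id1}). The third follows because the trace on $\Lambda^3$ must vanish, being an $SO(7)$-invariant linear function of $\varphi$.

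A derivative term $P_a\check D_a$ on a bundle with fibre $\mathcal V$ acts on the multiplicity space $(R\otimes\mathcal V)^H$ as $e_a\otimes P_a$. Its trace is
\begin{equation}
\big\langle\tr_R(he_a)\,\tr_{\mathcal V}(hP_a)\big\rangle_H.
\end{equation}
A generic element $h$ of the maximal torus of $H$ fixes one direction in $\mathfrak m$, which we take to be $e_1$. It rotates the planes $(23)$, $(45)$ and $(67)$ by angles with $\theta_1+\theta_2+\theta_3=0$. The vector $\tr_{\mathcal V}(hP_a)$ is $h$-invariant, so only $a=1$ contributes. Furthermore $\tr_R(he_1)=\partial\chi_R(h)$, where $\partial$ is the derivative along $e_1$ in the maximal torus of $G$.

For $\curl$, the matrix $P_1$ is the generator $J$ of simultaneous rotations in the three planes. This gives
\begin{equation}
\tr(hJ)=-2\sum_i\sin\theta_i=8\prod_i\sin\frac{\theta_i}{2}\equiv D.
\end{equation}
For $Q$, the matrix $P_1$ is the six-dimensional Hodge star. Only forms with one leg in each plane contribute to the trace. On these the star is minus the product of the three rotation generators, so the trace is $8\prod_i\sin\theta_i=(1+\chi_7)D$. Hence
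\begin{align}
\tr\curl&=\langle D\,\partial\chi_R\rangle_H+2n_7,\nonumber\\
\tr Q&=\langle(1+\chi_7)D\,\partial\chi_R\rangle_H+4n_1+2n_7-\tfrac23n_{27}.\label{tr1}
\end{align}

Now evaluate the same traces on the modes. By (\ref{om}), each type 1 mode contributes $2$ to $\tr Q$. Each type 7 mode contributes $\lambda-2$, except that a Killing vector contributes $0$ instead of $-4$. Exact forms contribute nothing. Therefore
\begin{equation}
\tr\curl=\sum_\pm\lambda_\pm N_7^\pm,\qquad
\tr Q=2n_1+\sum_\pm(\lambda_\pm-2)N_7^\pm+4k+\sum_\pm q_\pm N_{27}^\pm.\label{tr2}
\end{equation}
Equating (\ref{tr1}) and (\ref{tr2}), and using (\ref{sums}) and $\chi_7^2=1+\chi_7+\chi_{14}+\chi_{27}$, we arrive at
\begin{equation}
\xi\,(N_7^+-N_7^-)=\langle\mathcal K_R\rangle_H,\qquad
\zeta\,(N_{27}^+-N_{27}^-)=\langle\chi_7\mathcal K_R\rangle_H-11k,\label{asym}
\end{equation}
where
\begin{equation}
\mathcal K_R=3D\,\partial\chi_R+(7-\chi_7)\chi_R.
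\end{equation}

Equations (\ref{eig}), (\ref{sums}) and (\ref{asym}) determine every eigenvalue and every multiplicity for non-trivial $R$. The trivial representation is harmless, since an invariant form in $\Lambda^3_{27}$ has $q=-\frac23$.

\subsection{The full spectrum on the Berger space}

Let $R$ have highest weight $[r,s]$, with integers $r\geq s\geq0$. Put $(\ell_1,\ell_2)=(r+\frac32,s+\frac12)$, so that $C=r(r+3)+s(s+1)$. In terms of the rotation angles $(x,y)$ of $SO(5)$, the torus of $H$ is $(x,y)=(2\tau,\tau)$, and $\theta_i=(\tau,2\tau,-3\tau)$. On this torus Weyl's formula reduces to
\begin{equation}
\chi_R=\frac{\sin\ell_1\tau\;\sin\ell_2\tau\;\sin\frac12(\ell_1+\ell_2)\tau\;\sin\frac12(\ell_1-\ell_2)\tau}
{\sin\frac32\tau\;\sin\tau\;\sin^2\frac12\tau}.
\end{equation}
If $m_j$ is the multiplicity of spin $j$ in this character, then
\begin{equation}
n_1=m_0,\qquad n_7=m_3,\qquad n_{14}=m_1+m_5,\qquad n_{27}=m_2+m_4+m_6.
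\end{equation}

The vector $e_1$ is orthogonal to $\mathfrak h$. By (\ref{can}) it rotates the root plane of $x$ at the rate $-\frac23$. This fixes $\partial=\frac23(2\partial_y-\partial_x)$.

Write $\chi_R=\mathcal W_R/\mathcal W_0$, where $\mathcal W_R$ is the Weyl numerator and
\begin{equation}
\mathcal W_0=16\sin\tfrac x2\,\sin\tfrac y2\,\sin\tfrac{x+y}{2}\,\sin\tfrac{x-y}{2}.
\end{equation}
On the torus of $H$ one finds $\partial\log\mathcal W_0=-\frac13\sum_i\cot\frac{\theta_i}{2}$, and hence $3D\,\partial\log\mathcal W_0=7-\chi_7$. It follows that
\begin{equation}
\mathcal K_R=\frac{3D\,\partial\mathcal W_R}{\mathcal W_0}=-\frac{3\,\partial\mathcal W_R}{2\sin\frac12\tau}.
\end{equation}
The Haar measure is $2\sin^2\frac\tau2\,d\tau/2\pi$. Averaging against the spin $j$ character therefore picks out one Fourier coefficient:
\begin{equation}
\langle\chi_{{\rm spin}\,j}\,\mathcal K_R\rangle_H=2\sum_{2\ell'+\ell''=j+1/2}\epsilon\,(2\ell''-\ell').
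\end{equation}
Here $(\ell',\ell'')$ runs over the signed permutations of $(\ell_1,\ell_2)$, and $\epsilon$ is the determinant of the permutation. Each term has magnitude $\sqrt{20C+50-(2j+1)^2}$, which is $\xi$ for $j=0$ and $\zeta$ for $j=3$.

For $j=0$ only $(-\ell_2,\ell_1)$ and $(\ell_2,-\ell_1)$ can contribute. For $j=3$ there are two further isolated terms, $-9$ at $[1,0]$ and $+11$ at $[1,1]$. The second cancels the term $-11k$ in (\ref{asym}). For non-trivial $R$ we thus obtain
\begin{align}
N_7^+-N_7^-&=\begin{cases}+1&\text{if }r=2s,\\-1&\text{if }r=2s-1,\\0&\text{otherwise,}\end{cases}\\
N_{27}^+-N_{27}^-&=\begin{cases}+1&\text{if }r=2s+3,\\-1&\text{if }r=2s-4\text{ or }[r,s]=[1,0],\\0&\text{otherwise.}\end{cases}\label{berger}
\end{align}
The trivial representation contains only the constant function. Together with (\ref{sums}), this completes the spectrum.

The same data give the bosonic spectra of the $\mathcal N=1$ and $\mathcal N=0$ Freund-Rubin vacua on this space. The operators entering the mass formulae of \cite{DNP86} have, on transverse modes, the eigenvalues
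\begin{gather}
\Delta_0=\mu,\qquad\Delta_1=\lambda(\lambda-4),\qquad\Delta_2\in\{\mu+8,\ (\lambda-2)(\lambda-4),\ \nu\},\nonumber\\
Q\in\{1\pm\sqrt{\mu+9},\ \lambda-2,\ q\},\qquad\Delta_L\in\{\nu+4,\ q^2+2q+4\}.
\end{gather}
For $\mu=0$ the entries $\mu+8$ and $1-\sqrt{\mu+9}$ are omitted, and for $\lambda=-2$ the entry $\lambda-2$ is omitted.

We return to the Englert vacuum. Only the ${\bf 5}$ and the ${\bf 10}$ lie in the window (\ref{Cwin}). The ${\bf 10}$ consists of spins 1 and 3 and has no type 27 mode. The ${\bf 5}$ has one such mode, but (\ref{berger}) places it on the negative branch, with $q=-\frac{10}{3}$. This mode has $\Delta_L=\frac{76}{9}$, whereas the positive branch would give $\frac{148}{9}$. The assignment agrees with the five tensors with $\Delta_L<12$ found in \cite{SWW}.

Hence {\it the Englert vacuum on the Berger space is classically stable at every Kaluza-Klein level.} Its lightest scalars lie in the ${\bf 14}$, with $q=\frac13(\sqrt{201}-1)$ and
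\begin{equation}
L^2M^2=\tfrac13\big(22-2\sqrt{201}\big)\approx-2.12>-\tfrac94.
\end{equation}

\begin{table}[ht]
\centering
\begin{tabular}{lccccc}
\toprule
$X_7$ & $R$ & $C$ & $(n_1,n_7,n_{14},n_{27})$ & $k$ & values of $q$\\
\midrule
Berger & ${\bf 5}$ & $4$ & $(0,0,0,1)$ & 0 & $-10/3$\\
 & ${\bf 10}$ & $6$ & $(0,1,1,0)$ & 1 & none\\
 & ${\bf 14}$ & $10$ & $(0,0,0,2)$ & 0 & $(-1\pm\sqrt{201})/3$\\
\midrule
squashed $S^7$ & $({\bf 5},{\bf 1})$ & $4$ & $(1,1,0,2)$ & 0 & $8/3$\\
 & $({\bf 4},{\bf 2})$ & $19/4$ & $(1,2,1,2)$ & 0 & none\\
 & $({\bf 10},{\bf 1})$ & $6$ & $(0,2,2,1)$ & 1 & none\\
 & $({\bf 1},{\bf 3})$ & $6$ & $(0,1,1,0)$ & 1 & none\\
\midrule
squashed $N(1,1)$ & $({\bf 8},{\bf 1})$ & $6$ & $(1,3,2,4)$ & 1 & $10/3,\ -4$\\
\bottomrule
\end{tabular}
\caption{Low-lying modes of type 27.}
\label{low}
\end{table}

\subsection{The squashed seven-sphere and its quotients}\label{sq}

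Under $H=Sp_1\times Sp_1$ the $G_2$ representations decompose as
\begin{gather}
{\bf 7}=(2,2)+(1,3),\qquad {\bf 14}=(3,1)+(1,3)+(2,4),\nonumber\\
{\bf 27}=(1,1)+(2,2)+(3,3)+(2,4)+(1,5).
\end{gather}
The second factor of $H$ is the diagonal of an $Sp_1\subset Sp_2$ and the $Sp_1$ factor of $G$. The Casimir is $C=2C_{Sp_2}+3C_{Sp_1}$.

Tensor modes are even under the element $(-1,-1)$ of $G$. Among such representations, exactly the four listed in Table \ref{low} lie in the window (\ref{Cwin}). The next one is $({\bf 16},{\bf 2})$, with $C=39/4$. By (\ref{sums}), only $({\bf 5},{\bf 1})$ of these four has a type 27 mode, and it has exactly one.

To find its branch, let the ${\bf 4}$ of $Sp_2$ have eigenvalues $e^{\pm ia}$, $e^{\pm ib}$. Then $\theta_i=(b+a,\,b-a,\,-2b)$. By (\ref{can}), $\partial=-\frac23\partial_b$ on characters of $Sp_2$. Since $\chi_{\bf 5}=1+4\cos a\cos b$,
\begin{gather}
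\partial\chi_{\bf 5}=\tfrac83\cos a\sin b,\qquad D=4\sin b\,(\cos b-\cos a),\nonumber\\
(1+\chi_7)D=4\sin2b\,(\cos2b-\cos2a).
\end{gather}
With the Haar weight $4\sin^2a\sin^2b$, the averages are
\begin{equation}
\langle D\,\partial\chi_{\bf 5}\rangle_H=-2,\qquad\langle(1+\chi_7)D\,\partial\chi_{\bf 5}\rangle_H=0.
\end{equation}
It follows that $\langle\chi_7\mathcal K_{\bf 5}\rangle_H=6+6n_7-n_1-n_{14}-n_{27}=9=\zeta$. This time the mode lies on the positive branch, with $q=\frac83$.

Hence {\it the right-squashed $S^7$ with torsion is classically unstable.} Its only unstable modes form one $({\bf 5},{\bf 1})$ of scalars, with
\begin{equation}
L^2M^2=-\tfrac83.
\end{equation}
They are invisible in any truncation to $Sp_2$ singlets.

Because the unstable multiplet is so small, it can be projected out. Let $\Gamma\subset Sp_2\times Sp_1$ be a finite group acting freely on $S^7$. It preserves $\varphi$, and the spectrum of the quotient consists of the invariant modes. The Englert vacuum on $S^7/\Gamma$ is therefore stable if and only if $\Gamma$ fixes no non-zero vector in the ${\bf 5}$.

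For an example, take
\begin{equation}
\Gamma=Q_8\times\mathbb Z_n\subset U(2)\subset Sp_2,\qquad n=3,5,7,\ldots,
\end{equation}
where $Q_8\subset SU(2)$ is the quaternion group and $\mathbb Z_n$ consists of scalar matrices. The eigenvalues of elements of $Q_8$ are fourth roots of unity, and $n$ is odd. So no element of $\Gamma$ other than the identity has eigenvalue 1 on $\mathbb C^2\oplus\overline{\mathbb C}{}^2$, and the action is free.

Under $U(2)$ the ${\bf 5}$ splits into the determinant, its inverse and the adjoint of $SU(2)$. The group $\mathbb Z_n$ acts non-trivially on the first two, and $Q_8$ fixes no vector in the third. This gives infinitely many smooth and classically stable Englert vacua.

The squashed $N(1,1)$ is treated with the same $\theta_i$, $D$ and $\partial$. The angle $a$ now parametrises a $U(1)$, so the Haar weight is $2\sin^2b$. For the adjoint of $SU(3)$ we have $\chi_{\bf 8}=2+2\cos2b+4\cos a\cos b$, and
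\begin{equation}
\langle D\,\partial\chi_{\bf 8}\rangle_H=\langle(1+\chi_7)D\,\partial\chi_{\bf 8}\rangle_H=-\tfrac43.
\end{equation}
With the branching numbers in Table \ref{low}, $\langle\chi_7\mathcal K_{\bf 8}\rangle_H=11$, so that $N_{27}^+=N_{27}^-=1$. The mode with $q=-4$ is the eight-dimensional space of infinitesimal deformations found in \cite{AS}. Its partner, with $q=\frac{10}{3}$, has $L^2M^2=-\frac83$. This Englert vacuum is therefore also unstable.

\section{Open questions}

Among simply connected homogeneous spaces with a Killing spinor, only the Aloff-Wallach spaces $N(k,l)$ other than $N(1,1)$ remain undecided. The criterion (\ref{crit}) applies to them, but the eigenvalue formulae (\ref{eig}) do not. We have also not computed the fermion masses with torsion, which play no part in classical stability.

Our results concern linearised fluctuations only. According to the conjecture of Ooguri and Vafa \cite{OV}, the stable vacua found here should decay in some other way. The simplest channel is closed. For $F=f\vol_4+\ldots$, a spherical probe membrane at a point of $X_7$ can nucleate only if $fL/3>1$. This ratio equals $1$ in the Freund-Rubin vacua and $\sqrt{8/15}$ in the Englert vacua. Non-perturbative stability of this class of solutions is discussed further in \cite{GMT}. For the Berger space with torsion it remains open.

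\begin{thebibliography}{99}

\bibitem{Englert} F.~Englert, Phys.\ Lett.\ B {\bf 119} (1982) 339.

\bibitem{DNP83} M.~J.~Duff, B.~E.~W.~Nilsson and C.~N.~Pope, Phys.\ Rev.\ Lett.\ {\bf 50} (1983) 2043.

\bibitem{DNP25} M.~J.~Duff, B.~E.~W.~Nilsson and C.~N.~Pope, {\it Kaluza-Klein Supergravity 2025}, arXiv:2502.07710.

\bibitem{DNP86} M.~J.~Duff, B.~E.~W.~Nilsson and C.~N.~Pope, Phys.\ Rept.\ {\bf 130} (1986) 1.

\bibitem{DNP84} M.~J.~Duff, B.~E.~W.~Nilsson and C.~N.~Pope, Phys.\ Lett.\ B {\bf 139} (1984) 154.

\bibitem{KN} J.~Karlsson and B.~E.~W.~Nilsson, {\it The complete Kaluza-Klein spectra of $\mathcal N=1$ and $\mathcal N=0$ M-theory on $AdS_4\times($squashed $S^7)$}, arXiv:2305.00916.

\bibitem{DMS} B.~Duboeuf, E.~Malek and H.~Samtleben, {\it Kaluza-Klein spectrometry beyond consistent truncations: the squashed $S^7$}, arXiv:2212.01135.

\bibitem{dWN} B.~de~Wit and H.~Nicolai, Nucl.\ Phys.\ B {\bf 231} (1984) 506.

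\bibitem{BS} B.~Biran and P.~Spindel, Phys.\ Lett.\ B {\bf 141} (1984) 181.

\bibitem{PP} D.~N.~Page and C.~N.~Pope, {\it Instabilities in Englert-type supergravity solutions}, Phys.\ Lett.\ B {\bf 145} (1984) 333.

\bibitem{GMT} S.~Giri, L.~Martucci and A.~Tomasiello, {\it On the stability of string theory vacua}, arXiv:2112.10795.

\bibitem{CK} D.~Cassani and P.~Koerber, {\it Tri-Sasakian consistent reduction}, arXiv:1110.5327.

\bibitem{Varela} O.~Varela, {\it Super-Chern-Simons spectra from exceptional field theory}, arXiv:2010.09743.

\bibitem{PY} K.~Pilch and I.~Yoo, {\it On perturbative instability of Pope-Warner solutions on Sasaki-Einstein manifolds}, arXiv:1305.0295.

\bibitem{Bryant} R.~L.~Bryant, {\it Some remarks on $G_2$-structures}, arXiv:math/0305124.

\bibitem{AS} B.~Alexandrov and U.~Semmelmann, {\it Deformations of nearly parallel $G_2$-structures}, arXiv:1101.2143.

\bibitem{LS} J.~D.~Lotay and J.~Stein, {\it Nearly $G_2$-manifolds and $G_2$-Laplacian co-flows}, arXiv:2505.14121.

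\bibitem{BF} P.~Breitenlohner and D.~Z.~Freedman, Annals Phys.\ {\bf 144} (1982) 249.

\bibitem{Goette} S.~Goette, {\it Equivariant $\eta$-invariants on homogeneous spaces}, Math.\ Z.\ {\bf 232} (1999) 1.

\bibitem{SWW} U.~Semmelmann, C.~Wang and M.~Y.-K.~Wang, {\it Linear instability of Sasaki Einstein and nearly parallel $G_2$ manifolds}, arXiv:2011.11965.

\bibitem{OV} H.~Ooguri and C.~Vafa, {\it Non-supersymmetric AdS and the Swampland}, arXiv:1610.01533.

\end{thebibliography}

\end{document}
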